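\documentclass[reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathbf G}
\newcommand{\bd}{\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\wt}{\widetilde}
\newcommand{\less}{\preccurlyeq}
\newcommand{\shift}[1]{\stackrel{#1}{\preccurlyeq}}
\newcommand{\lesse}{\sqsubseteq}

\title{A short proof of spectral monotonicity for magnetic weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In this article, we simplify the proof of a theorem of
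  Fabila-Carrasco, Lled\'o and Post: a homomorphism of magnetic
  weighted graphs does not decrease the eigenvalues of the Laplacian,
  and the two spectra interlace if it preserves the measures.  Both
  statements follow from one chain of inequalities for a pair of
  functions, the second by exchanging the members of the pair.  The
  only result quoted is the diagonalisation of Hermitian forms.

  The same argument gives interlacing for arbitrary homomorphisms.  In
  particular, identifying two vertices shifts the spectrum of the
  combinatorial Laplacian by at most two places, whatever their
  degrees.
\end{abstract}

\maketitle

\section{Introduction}

Many operations on graphs, such as adding edges, identifying vertices
or changing weights, move all Laplacian eigenvalues in the same
direction.  Fabila-Carrasco, Lled\'o and Post~\cite{FLP} describe such
operations by two preorders on weighted multigraphs with a magnetic
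potential (\emph{MW-graphs}).  The geometric preorder $\W\lesse\W'$
asks for a homomorphism from $\W$ to $\W'$ compatible with potentials
and weights.  The spectral preorder $\W\less\W'$ compares the
increasingly ordered eigenvalues $\lambda_k$ of two finite MW-graphs.
Writing $|\W|$ for the number of vertices, their main
theorem~\cite[Theorem~3.14]{FLP} consists of two statements, valid for
$1\le k\le|\W'|$:
\begin{itemize}
\item \emph{Monotonicity}: If $\W\lesse\W'$, then
  $r:=|\W|-|\W'|\ge0$ and $\lambda_k(\W)\le\lambda_k(\W')$.
\item \emph{Interlacing}: If the homomorphism is measure preserving,
  then also $\lambda_k(\W')\le\lambda_{k+r}(\W)$.
\end{itemize}

The proof in~\cite{FLP} lifts the homomorphism to functions and to
$1$-forms, estimates both lifts and shows that they intertwine the
magnetic exterior derivatives.  Monotonicity is then obtained from the
min-max formula of Courant and Fischer.  Interlacing takes a second
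computation, with the max-min formula and a different test space.

We prove the theorem in full generality with a single computation (see
Lemma~\ref{lem:pairs} and Theorem~\ref{thm:main}).  The idea is to
compare the two graphs through a linear space of \emph{pairs} of
functions.  The pull-back $f\mapsto f\circ\pi$ along a homomorphism
$\pi$ is in general not invertible, but the pair $(f\circ\pi,f)$ can
always be read backwards.  Interlacing thus becomes the same statement
as monotonicity, with the roles of the graphs exchanged.  No
variational principle and no $1$-forms are needed.  The original proof
is not long, so the saving is one of steps and prerequisites; we list
them in Remark~\ref{rem:compare}.

Let us indicate which ingredients are known.  The pull-back
estimate~\eqref{eq:pullback} is the content of~\cite[Lemma~3.13]{FLP},
and we reprove it in one line.  Choosing a test vector by counting
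dimensions is classical and underlies the Courant--Fischer theorem
itself.  Ikebe, Inagaki and Miyamoto~\cite{IIM} use it to prove the
theorems of Weyl and Cauchy directly, and
Haemers~\cite[Theorem~2.1]{Hae} proves interlacing in this way.
Lemma~\ref{lem:pairs} is a version of their argument for pairs.  The
closest statement for graphs that we know is the reduction theorem of
Leiter and Zelazo~\cite[Theorem~3]{LZ}, which compares Rayleigh
quotients along injective maps and is proved by two min-max arguments.
Zheng, Chen, Liu and Wang~\cite{ZCLW} characterise shifted eigenvalue
inequalities by inertia indices.  Without magnetic potential, related
comparison results for homomorphisms, coverings and quotients can be
found in~\cite{DH,But,HJ} and~\cite[Section~5]{AWW}.

\subsection*{Structure of the article}
Section~\ref{sec:graphs} recalls MW-graphs and their homomorphisms.
Section~\ref{sec:spectral} introduces the Laplacian and contains the
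whole proof of the main theorem.  The last two sections are
supplements.  In Section~\ref{sec:geo} we extend interlacing to all
MW-homomorphisms and treat edge deletion and vertex contraction.  In
Section~\ref{sec:cheeger} we include the companion result
of~\cite{FLP} on Cheeger constants.

\section{Magnetic weighted graphs and the geometric preorder}
\label{sec:graphs}

In this section, we fix the notation, following~\cite{FLP}.  All
graphs are finite, since the spectral preorder is only defined in that
case.  They may be disconnected and may have loops and multiple edges.

A \emph{graph} $G=(V,E,\bd)$ has a vertex set $V$ and a set $E$ of
oriented edges, where $e$ runs from $\bd_-e$ to $\bd_+e$.  The
elements of $E$ are matched into pairs $e\ne\bar e$ with
$\bd_\pm\bar e=\bd_\mp e$, called \emph{unoriented edges}.

\begin{definition}[MW-graph]
  An \emph{MW-graph} $\W=(G,\alpha,w)$ is a graph with a
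  \emph{magnetic potential}
  $\alpha\colon E\to\mathbb R/2\pi\mathbb Z$,
  $\alpha_{\bar e}=-\alpha_e$, and with \emph{weights} $w(v)>0$ and
  $w_e=w_{\bar e}>0$.  For a set $A$ of vertices or of edges, $w(A)$
  denotes its total weight.
\end{definition}

The weights are \emph{combinatorial} if they all equal $1$.  They are
\emph{standard} if $w_e=1$ and $w(v)=\deg(v)$, the number of edges
starting at $v$; this excludes isolated vertices.

\begin{definition}[MW-homomorphism and geometric preorder]
  An \emph{MW-homomorphism} $\pi\colon\W\to\W'$ consists of maps
  $V\to V'$ and $E\to E'$ such that
  \begin{gather}
    \label{eq:hom}
    \bd'_\pm(\pi e)=\pi(\bd_\pm e),\qquad
    \alpha'_{\pi e}=\alpha_e,\\
    \label{eq:weights}
    w(\pi^{-1}(v'))\ge w'(v'),\qquad
    w(\pi^{-1}(e'))\le w'_{e'}
  \end{gather}
  for all $e\in E$, $v'\in V'$ and $e'\in E'$.  It is \emph{measure
    preserving} if equality always holds in~\eqref{eq:weights}.  The
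  notation $\W\lesse\W'$ means that some MW-homomorphism $\W\to\W'$
  exists.
\end{definition}

\section{Magnetic Laplacians and comparison of spectra}
\label{sec:spectral}

In this section, we describe the Laplacian by its quadratic form and
prove the main theorem.

\subsection{The Laplacian and the spectral preorder}
For $f\colon V\to\mathbb C$ set
$D_ef:=\e^{\im\alpha_e}f(\bd_+e)-f(\bd_-e)$ and
\begin{equation*}
  \|f\|_\W^2:=\sum_{v\in V}w(v)\,|f(v)|^2,
  \qquad
  q_\W(f):=\frac12\sum_{e\in E}w_e\,|D_ef|^2.
\end{equation*}
The \emph{magnetic Laplacian} is the self-adjoint operator on
$(\mathbb C^V,\|\cdot\|_\W)$ with quadratic form $q_\W$.  This is the
operator $d_\alpha^*d_\alpha$ of~\cite{FLP}, since
$|(d_\alpha f)_e|=|D_ef|$.  By the spectral theorem it has an
orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues
$0\le\lambda_1(\W)\le\dots\le\lambda_{|\W|}(\W)$.  In terms of the
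\emph{coefficients} $\hat f(j):=\langle f,\varphi_j\rangle$ we have
\begin{equation}
  \label{eq:diag}
  \|f\|_\W^2=\sum_j|\hat f(j)|^2,
  \qquad
  q_\W(f)=\sum_j\lambda_j(\W)\,|\hat f(j)|^2.
\end{equation}

\begin{definition}[Spectral preorder with shift]
  For $s\in\mathbb N_0$ we write $\W_1\shift{s}\W_2$ if
  $|\W_1|\ge|\W_2|-s$ and
  \begin{equation*}
    \lambda_k(\W_1)\le\lambda_{k+s}(\W_2)
    \qquad\text{for } 1\le k\le|\W_2|-s.
  \end{equation*}
  The shift is omitted from the notation when $s=0$.
\end{definition}

\subsection{From the geometric to the spectral preorder}

\begin{lemma}
  \label{lem:pairs}
  Let $s\in\mathbb N_0$ and let $S$ be a linear space of pairs
  $(f,g)$, where $f$ and $g$ are functions on the vertices of $\W_1$
  and $\W_2$, respectively.  If $\dim S\ge|\W_2|-s$ and
  \begin{equation*}
    \|f\|_{\W_1}\ge\|g\|_{\W_2},
    \qquad
    q_{\W_1}(f)\le q_{\W_2}(g)
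    \qquad\text{for all }(f,g)\in S,
  \end{equation*}
  then $\W_1\shift{s}\W_2$.
\end{lemma}

\begin{proof}
  By the norm inequality, every non-zero pair in $S$ has $f\ne0$.  In
  particular, $|\W_1|\ge\dim S\ge|\W_2|-s$.  Let
  $1\le k\le|\W_2|-s$.  The conditions
  \begin{equation*}
    \hat f(j)=0\quad(j<k),
    \qquad
    \hat g(j)=0\quad(j>k+s)
  \end{equation*}
  are $|\W_2|-s-1$ homogeneous linear equations, so they have a
  non-zero solution in $S$.  For this pair, \eqref{eq:diag} and the
  hypotheses give
  \begin{equation*}
    \lambda_k(\W_1)\|f\|_{\W_1}^2
    \le q_{\W_1}(f)
    \le q_{\W_2}(g)
    \le\lambda_{k+s}(\W_2)\|g\|_{\W_2}^2
    \le\lambda_{k+s}(\W_2)\|f\|_{\W_1}^2.
    \qedhere
  \end{equation*}
\end{proof}

\begin{theorem}[{\cite[Theorem~3.14]{FLP}}]
  \label{thm:main}
  Let $\pi\colon\W\to\W'$ be an MW-homomorphism.  Then $\W\less\W'$,
  and in particular $r:=|\W|-|\W'|\ge0$.  If $\pi$ is measure
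  preserving, then also $\W'\shift{r}\W$.
\end{theorem}

\begin{proof}
  For $f\colon V'\to\mathbb C$ we have $D_e(f\circ\pi)=D_{\pi e}f$
  by~\eqref{eq:hom}.  Hence, by~\eqref{eq:weights},
  \begin{equation}
    \label{eq:pullback}
    \begin{aligned}
      \|f\circ\pi\|_\W^2
      &=\sum_{v'\in V'}w(\pi^{-1}(v'))\,|f(v')|^2\ge\|f\|_{\W'}^2,\\
      q_\W(f\circ\pi)
      &=\frac12\sum_{e'\in E'}w(\pi^{-1}(e'))\,|D_{e'}f|^2
        \le q_{\W'}(f).
    \end{aligned}
  \end{equation}
  The pairs $(f\circ\pi,f)$ form a space of dimension $|\W'|$, so
  Lemma~\ref{lem:pairs} gives $\W\less\W'$.  If $\pi$ is measure
  preserving, then equality holds in~\eqref{eq:pullback}, and the
  lemma also applies to the pairs $(f,f\circ\pi)$.  They form a space
  of dimension $|\W|-r$, so $\W'\shift{r}\W$.
\end{proof}

\begin{remark}
  \label{rem:compare}
  \leavevmode
  \begin{enumerate}
  \item The following steps of the original proof have disappeared:
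    the lift to $1$-forms and the intertwining relation
    \cite[Lemma~3.13]{FLP}; the separate proof that $\pi$ is onto the
    vertices \cite[Proposition~2.17]{FLP}; both Courant--Fischer
    formulas \cite[Theorem~3.5]{FLP}; and the second eigenvalue
    computation.  One could also derive the theorem by quoting
    Cauchy's theorem for the range of the pull-back, and then
    monotonicity theorems for the change of edge and vertex weights.
    The usual proof of any one of these quoted results already
    contains a dimension count like the single one made here.
  \item The criterion of Lemma~\ref{lem:pairs} is also necessary.  If
    $\W_1\shift{s}\W_2$, pair the $k$-th eigenfunction of $\W_1$ with
    the $(k+s)$-th one of $\W_2$ for $1\le k\le|\W_2|-s$.
    By~\eqref{eq:diag}, the span of these pairs satisfies the
    hypotheses.
  \end{enumerate}
\end{remark}

\section{Geometric perturbations and spectral shifts}
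\label{sec:geo}

In this section, we show that other spaces of pairs give further
interlacing results, with no new eigenvalue computation.  We begin
with general weights and then specialise.

\subsection{Arbitrary homomorphisms}
The \emph{defect} of an MW-homomorphism $\pi\colon\W\to\W'$ is the
number of vertices and unoriented edges of $\W'$ at
which~\eqref{eq:weights} is strict (for an edge, in at least one
orientation).  Measure preserving homomorphisms are those of defect
$0$.

\begin{theorem}[General weights]
  \label{thm:defect}
  If $\pi\colon\W\to\W'$ has defect $b$ and $r=|\W|-|\W'|$, then
  $\W\less\W'\shift{r+b}\W$.
\end{theorem}

\begin{proof}
  Only the second relation remains to be shown.  Require $f(v')=0$ and
  $D_{e'}f=0$ at the vertices and edges counted by the defect.  Since
  $|D_{\bar e'}f|=|D_{e'}f|$, these are $b$ linear conditions, and
  under them equality holds in~\eqref{eq:pullback}.  The corresponding
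  pairs $(f,f\circ\pi)$ form a space of dimension at least
  $|\W'|-b=|\W|-(r+b)$, so Lemma~\ref{lem:pairs} applies.
\end{proof}

\subsection{Deleting an edge}
The next result is~\cite[Corollary~4.2]{FLP}, where it rests on two
further min-max computations.  For the standard Laplacian without
magnetic potential it is due to Chen et al.~\cite{Chen}; see
also~\cite{Li,ZCLW}.

\begin{corollary}
  Let $\W'$ arise from $\W$ by deleting an unoriented edge
  $\{e_0,\bar e_0\}$.
  \begin{enumerate}
  \item If both graphs have combinatorial weights, then
    $\W\shift{1}\W'\less\W$.
  \item If both graphs have standard weights, then
    $\W\shift{1}\W'\shift{1}\W$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (1)~The inclusion $\W'\to\W$ is an MW-homomorphism with $r=0$ and
  $b=1$.

  (2)~Let $n=|\W|$.  If $D_{e_0}f=0$, then $q_\W(f)=q_{\W'}(f)$ and
  $\|f\|_\W\ge\|f\|_{\W'}$.  These pairs $(f,f)$ form a space of
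  dimension at least $n-1$, so $\W\shift{1}\W'$.  Now change the sign
  of every phase $\e^{\im\alpha_e}$.  By the parallelogram law, this
  turns $q$ into $2\|\cdot\|^2-q$ on both graphs.  For the new
  potential, the relation just proved reads
  $2-\lambda_{n+1-k}(\W)\le2-\lambda_{n-k}(\W')$ for $1\le k<n$, which
  is $\W'\shift{1}\W$.
\end{proof}

\subsection{Contracting vertices}
Let $\wt\W$ arise from $\W$ by identifying two distinct vertices
$v_1$ and $v_2$, with all edges and their potentials retained.

\begin{corollary}
  \label{cor:contract}
  \leavevmode
  \begin{enumerate}
  \item If both graphs have combinatorial weights, then
    $\W\less\wt\W\shift{2}\W$.
  \item If both graphs have standard weights, then
    $\W\less\wt\W\shift{1}\W$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The quotient map is an MW-homomorphism with $r=1$.  In case~(1),
  \eqref{eq:weights} is strict only at the new vertex, so $b=1$.  In
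  case~(2) the degrees add up, so $b=0$.
\end{proof}

Part~(2) is contained in~\cite[Corollary~4.7]{FLP}.  For combinatorial
weights, the shift obtained there is
$\min\{\deg(v_1),\deg(v_2)\}+1-m$, where $m$ counts the edges from
$v_1$ to $v_2$ with zero potential.  Part~(1) improves this whenever
both degrees are at least $m+2$.

\begin{example}
  The shift $2$ cannot be lowered in general.  Let $\W$ be the
  disjoint union of two stars $K_{1,d}$, $d\ge1$, with combinatorial
  weights and $\alpha=0$, and put $n=2d+2$.  Identifying the centres
  gives $K_{1,2d}$, and
  $\lambda_{n-1}(\wt\W)=2d+1>d+1=\lambda_n(\W)$.
\end{example}

\section{Cheeger constants under MW-homomorphisms}
\label{sec:cheeger}

For completeness, we include the second monotonicity result
of~\cite{FLP}.  Here the argument is theirs; we only treat the
frustration index (see~\cite{LLPP}) and the boundary term in one sum.

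Fix a subgroup $R$ of $\mathbb R/2\pi\mathbb Z$ containing the values
of the potentials.  For $\emptyset\ne U\subset V$ and
$\tau\colon V\to R$ set
\begin{equation*}
  c_e(U,\tau):=
  \begin{cases}
    |D_e\e^{\im\tau}|&\text{if }\bd_-e\in U,\ \bd_+e\in U,\\
    1&\text{if }\bd_-e\in U,\ \bd_+e\notin U,\\
    0&\text{if }\bd_-e\notin U,
  \end{cases}
  \qquad
  h(\W,U):=\inf_\tau\frac1{w(U)}\sum_{e\in E}w_e\,c_e(U,\tau).
\end{equation*}
The \emph{$k$-th Cheeger constant} $h_k(\W)$ is the minimum of
$\max_jh(\W,U_j)$ over all disjoint non-empty sets
$U_1,\dots,U_k\subset V$.

\begin{theorem}[{\cite[Theorem~5.12]{FLP}}]
  If $\W\lesse\W'$, then $h_k(\W)\le h_k(\W')$ for $1\le k\le|\W'|$.
\end{theorem}

\begin{proof}
  Let $\pi\colon\W\to\W'$ be an MW-homomorphism, let
  $\emptyset\ne U'\subset V'$ and put $U=\pi^{-1}(U')$.  For
  $\tau\colon V'\to R$ we have
  $c_e(U,\tau\circ\pi)=c_{\pi e}(U',\tau)$ by~\eqref{eq:hom}.  Hence
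  \eqref{eq:weights} gives
  \begin{equation*}
    w(U)\ge w'(U')>0,
    \qquad
    \sum_{e\in E}w_e\,c_e(U,\tau\circ\pi)
    \le\sum_{e'\in E'}w'_{e'}\,c_{e'}(U',\tau).
  \end{equation*}
  Thus $U\ne\emptyset$ and $h(\W,U)\le h(\W',U')$.  Since disjoint
  sets have disjoint preimages, the claim follows.
\end{proof}

\end{document}
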